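\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\e}{e}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\rb}[1]{\left( #1 \right)}

\begin{document}

\title{A short proof that digital sequences are normal along squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M\"ullner's theorem on the normality of digital sequences along squares, with a power saving in the error term. It needs no Gauss sums, no approximation by trigonometric polynomials, no matrix products and no case distinction.
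\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse and Rudin--Shapiro sequences contain very few different blocks, yet along the squares all blocks of a given length occur equally often. M\"ullner~\cite{Mu} proved this for general digital sequences in every base. The purpose of this note is to obtain his theorem by a much simpler argument.

We write $\N=\{0,1,2,\ldots\}$, $\e(x)=\exp(2\pi ix)$ and $\Z_M=\Z/M\Z$. The symbol $\E_x$ stands for the average over $x\in\Z_M$, and $\tau(M)$ is the number of divisors of $M$. A sum over $n<N$ starts at $n=0$. A base $q\ge2$ is fixed throughout. For a \emph{real} number $y$ and $j\in\Z$, the digit of $y$ at position $j$ is $\varepsilon_j(y)=\floor{y/q^j}\bmod q$. Implied constants may depend on the fixed data $q,m,F,m',k$ below, and in Section~\ref{sec:fourier} on $s$ and $t$.

\subsection{Digital Sequences}

\begin{definition}
Let $m\ge1$ and let $F:\{0,\ldots,q-1\}^m\to\N$ satisfy $F(0,\ldots,0)=0$. Put
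\[
F_j(y)=F\bigl(\varepsilon_j(y),\varepsilon_{j-1}(y),\ldots,\varepsilon_{j-m+1}(y)\bigr).
\]
The associated \emph{digital} (or \emph{strongly block-additive}) \emph{function} is
\[
b(n)=\sum_{j\in\Z}F_j(n)=\sum_{j\ge0}F_j(n)\qquad(n\in\N).
\]
\end{definition}

For $q=2$, the choices $F(x)=x$ and $F(x,y)=xy$ give, after reduction modulo $2$, the Thue--Morse and the Rudin--Shapiro sequence.

\subsection{Main Result}

A sequence with values in $\{0,\ldots,m'-1\}$ is \emph{normal} if, for each $k\ge1$, each block of length $k$ occurs in it with asymptotic frequency $(m')^{-k}$.

\begin{theorem}[M\"ullner]\label{th:main}
Suppose that the digital function $b$ and the integer $m'\ge1$ satisfy
\begin{equation}\label{eq:hyp}
\gcd(q-1,m')=1\quad\text{and}\quad\gcd\bigl(m',\gcd\{b(n):n\in\N\}\bigr)=1.
\end{equation}
Then the sequence $(b(n^2)\bmod m')_{n\in\N}$ is normal.
\end{theorem}

The frequencies of single letters along squares were found by Mauduit and Rivat, for the sum of digits in~\cite{MR1} and for Rudin--Shapiro sequences in~\cite{MR2}. For the Thue--Morse sequence along squares, Moshe~\cite{Mo} showed that every block occurs, and Drmota, Mauduit and Rivat~\cite{DMR} proved normality. The proof in~\cite{Mu} extends the method of~\cite{DMR}, and it is the only earlier proof of Theorem~\ref{th:main} that we know. (M\"ullner and Shubin~\cite{MS} mention a recent preprint which claims to settle Gelfond's problem on single letters along arbitrary polynomials. We have not seen that preprint.)

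\subsection{Outline of the proof}

We assume \eqref{eq:hyp} from now on. As in~\cite{DMR,Mu}, the actual goal is a bound for an exponential sum.

\begin{theorem}[M\"ullner]\label{th:exp}
Let $k\geq 1$, and let $\alpha_0,\ldots,\alpha_{k-1}\in\frac1{m'}\Z$ not all be integers. Then, for some $\eta>0$,
\[
S=\sum_{n<N}\e\rb{\sum_{\ell<k}\alpha_\ell\, b\bigl((n+\ell)^2\bigr)}\ll N^{1-\eta}.
\]
\end{theorem}

\begin{lemma}
Theorem~\ref{th:main} follows from Theorem~\ref{th:exp}.
\end{lemma}

\begin{proof}
By orthogonality, the number of $n<N$ with $b((n+\ell)^2)\equiv a_\ell\pmod{m'}$ for all $\ell<k$ is
\[
\frac1{(m')^k}\sum_{\alpha_0,\ldots,\alpha_{k-1}\in\{0,\frac1{m'},\ldots,\frac{m'-1}{m'}\}}\ \sum_{n<N}\e\rb{\sum_{\ell<k}\alpha_\ell\bigl(b((n+\ell)^2)-a_\ell\bigr)}.
\]
The zero vector contributes $N(m')^{-k}$, and the others contribute $O(N^{1-\eta})$.
\end{proof}

The idea behind our proof of Theorem~\ref{th:exp} is to regard $n$ as a number with three digits in a base $M=q^L$ slightly larger than $N^{1/3}$. After one application of van der Corput's inequality, the squares matter only modulo $M^3$. Write $n=u+M^2v$ with $u<M^2$. The two lower digits of $n^2$ in base $M$ do not depend on $v$, and the third digit is
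\[
\floor{u^2/M^2}+2uv \bmod M .
\]
So each $u$ determines a line $v\mapsto x+2yv$. There are $M^2$ values of $u$ and $M^2$ pairs $(x,y)$, and a simple count shows that each pair arises $O(1)$ times in mean square. We may therefore average over \emph{all} lines, and the squares disappear from the problem. This count replaces the digit detection and the Gauss sums of~\cite{DMR,Mu}.

What remains is a single Fourier estimate, which holds whether or not $\sum\alpha_\ell$ is an integer. We reduce it to a Gowers norm, and we bound that norm by writing one fixed word into runs of zeros. This replaces the two matrix arguments of~\cite{Mu}.

Several ingredients are borrowed. Removing the high digits by van der Corput's inequality and the low digits by steps of a power of $q$ is due to Mauduit and Rivat~\cite{MR1}. Spiegelhofer~\cite{Sp1,Sp2} reduced other digital problems to Gowers norms, and in~\cite{Sp2} he also passes to progressions on which the term of top degree drops out. Lemma~\ref{le:neumann} is the usual Cauchy--Schwarz argument of Gowers~\cite{Go}. Bounds like Proposition~\ref{pr:gowers} were obtained by Konieczny~\cite{Ko} and, in much greater generality, by Byszewski, Konieczny and M\"ullner~\cite{BKM}. Additivity across runs of zeros is the quasiadditivity studied by Kropf and Wagner~\cite{KW}. No result of these papers is assumed below.

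Section~\ref{sec:digital} contains two lemmas on digital functions, and Section~\ref{sec:fourier} the Fourier estimate. Theorem~\ref{th:exp} is proved in Section~\ref{sec:proof}. That proof uses three independent lemmas, among them the count of lines, which are collected in Section~\ref{sec:aux}.

\section{Digital Functions}\label{sec:digital}

The definition of $b$ gives
\begin{equation}\label{eq:basic}
b(qn)=b(n),\qquad b(q^an+1)=b(n)+b(1)\quad(a\ge m).
\end{equation}

\begin{definition}
For $L\in\N$ and $y\in\R$, the \emph{truncated function} is
\[
b_L(y)=\sum_{0\le j<L}F_j(y).
\]
\end{definition}

It has period $q^L$ and depends only on $\floor{q^my}$. Since $F_{j+K}(y)=F_j(y/q^K)$, we have
\begin{equation}\label{eq:split}
b_{K+L}(y)=b_K(y)+b_L(y/q^K).
\end{equation}

\begin{lemma}\label{le:insert}
Let $0\le A<B\le L$ be integers. Suppose that the digits of the real number $y\ge0$ vanish at all positions in $[A,B)$, and that the digits of $w\in\N$ vanish at all positions outside $[A+m,B-m)$. Then $b_L(y+w)=b_L(y)+b(w)$.
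\end{lemma}

\begin{proof}
There are no carries in the addition $y+w$. A window of $m$ consecutive positions that contains a nonzero digit of $w$ lies in $[A,B)$, and so contains no nonzero digit of $y$. Hence $F_j(y+w)=F_j(y)+F_j(w)$ for all $j$, and $F_j(w)=0$ for $j\ge L$. Now sum over $0\le j<L$.
\end{proof}

The next lemma says that $\alpha b$ is not a polynomial modulo $1$. It is the only place where \eqref{eq:hyp} is used. As in~\cite{Mu}, the hypothesis enters through $b(q)=b(1)$. For $\omega\in\{0,1\}^s$ we write $|\omega|=\omega_1+\cdots+\omega_s$.

\begin{lemma}\label{le:nonpoly}
Let $\alpha\in\frac1{m'}\Z\setminus\Z$ and $s\ge1$. There is an $n_0\in\N$ such that
\[
\zeta:=\e\Biggl(\alpha\sum_{\omega\in\{0,1\}^s}(-1)^{s-|\omega|}\,b(n_0+|\omega|)\Biggr)\ne1 .
\]
\end{lemma}

\begin{proof}
Otherwise the $s$-th difference of $g(n)=\alpha b(n)\in\R/\Z$ vanishes identically. By Newton's formula, $g(n)=\sum_{i<s}\binom ni g_i$ with $m'g_i=0$, so $g$ has period $m'\cdot s!$. Choose $a,a'\in\N$ with $a\ge a'+m$ and $q^a\equiv q^{a'}\pmod{m'\cdot s!}$. Periodicity and \eqref{eq:basic} give
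\[
g(n+1)=g(q^{a'}n+q^{a'})=g(q^an+q^{a'})=g(q^{a-a'}n+1)=g(n)+g(1).
\]
Thus $g(n)=ng(1)$ for all $n$. From $g(q)=g(1)$ we get $(q-1)g(1)=0$. As $m'g(1)=0$ too, the first condition in \eqref{eq:hyp} forces $g(1)=0$, so $g=0$. The denominator of $\alpha$ then divides $m'$ and every $b(n)$, contrary to the second condition.
\end{proof}

\section{Bounds on Fourier Transforms}\label{sec:fourier}

\subsection{Auxiliary results on Gowers norms}

For $f:\Z_M\to\C$ put
\[
\widehat f(a)=\E_xf(x)\e(-ax/M),\qquad \Delta_hf(x)=f(x+h)\overline{f(x)},
\]
and, for $s\geq1$,
\[
U_s(f)=\E_{x,h_1,\ldots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x).
\]
This is the $2^s$-th power of the Gowers norm of order $s$. The operators $\Delta_h$ commute and respect products. We have $U_1(f)=|\E_xf(x)|^2$ and $U_{s+1}(f)=\E_hU_s(\Delta_hf)$, so $U_s(f)\ge0$. Fourier expansion gives
\begin{equation}\label{eq:U2}
U_2(f)=\sum_{a\in\Z_M}|\widehat f(a)|^4\ge\|\widehat f\|_\infty^4 .
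\end{equation}

\begin{lemma}\label{le:neumann}
Let $t\geq0$ and $D\ge1$, let $d_0,\ldots,d_t$ be distinct integers in $[0,D]$, and let $f_0,\ldots,f_t:\Z_M\to\C$ be bounded by $1$. Put
\[
W(f_0,\ldots,f_t)=\E_v\,U_2\Bigl(x\mapsto\prod_{j\le t}f_j(x+d_jv)\Bigr).
\]
Then $W(f_0,\ldots,f_t)^{2^t}\le D^t\,U_{t+2}(f_0)$.
\end{lemma}

\begin{proof}
For $t=0$ there is equality. Let $t\ge1$, and put $d_j'=d_j-d_t$ and $g_j=\Delta_{h_1}\Delta_{h_2}f_j$. Replacing $x$ by $x-d_tv$, we get
\[
W:=W(f_0,\ldots,f_t)=\E_{h_1,h_2,x}\ g_t(x)\ \E_v\prod_{j<t}g_j(x+d_j'v).
\]
By the Cauchy--Schwarz inequality,
\[
W^2\le\E_w\,\E_{h_1,h_2,x,v}\prod_{j<t}(\Delta_{d_j'w}g_j)(x+d_j'v)
=\E_wW(\Delta_{d_0'w}f_0,\ldots,\Delta_{d_{t-1}'w}f_{t-1}).
\]
Jensen's inequality and the induction hypothesis give
\[
W^{2^t}\le D^{t-1}\,\E_wU_{t+1}(\Delta_{d_0'w}f_0).
\]
Since $0<|d_0'|\le D$, the map $w\mapsto d_0'w$ is at most $D$-to-one on $\Z_M$. As $U_{t+1}\ge0$, the last average is at most $D\,\E_hU_{t+1}(\Delta_hf_0)=D\,U_{t+2}(f_0)$.
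\end{proof}

\subsection{Fourier estimates}

For the rest of this section $M=q^L$. The following estimate is the one needed for Theorem~\ref{th:exp}.

\begin{proposition}\label{pr:fourier}
Let $\beta_0,\ldots,\beta_t\in\frac1{m'}\Z$ with $\beta_0\notin\Z$. There is a $\delta>0$ such that the functions
\begin{equation}\label{eq:G}
G_v(x)=\e\Biggl(\sum_{j\le t}\beta_j\,b_L(x+d_jv+\xi_j)\Biggr)\qquad(x,v\in\Z_M)
\end{equation}
satisfy
\[
\E_v\|\widehat{G_v}\|_\infty\ll DM^{-\delta},
\]
uniformly in $L$, in $D\ge1$, in distinct integers $d_0,\ldots,d_t\in[0,D]$ and in $\xi_0,\ldots,\xi_t\in\R$.
\end{proposition}

We deduce it from a statement about one factor.

\begin{proposition}\label{pr:gowers}
Let $\alpha\in\frac1{m'}\Z\setminus\Z$ and $s\ge1$. There is a $\gamma>0$ such that $f(x)=\e(\alpha b_L(x+\xi))$ satisfies $U_s(f)\ll M^{-\gamma}$, uniformly in $L$ and $\xi\in\R$.
\end{proposition}

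\begin{proof}[Proof of Proposition~\ref{pr:fourier}]
Put $f_j(x)=\e(\beta_jb_L(x+\xi_j))$. By Jensen's inequality, \eqref{eq:U2}, Lemma~\ref{le:neumann} and Proposition~\ref{pr:gowers},
\[
\bigl(\E_v\|\widehat{G_v}\|_\infty\bigr)^{2^{t+2}}\le W(f_0,\ldots,f_t)^{2^t}\le D^tU_{t+2}(f_0)\ll D^tM^{-\gamma}.
\]
So we may take $\delta=\gamma/2^{t+2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:gowers}}

As $U_s$ is invariant under translations, we may assume $0\le\xi<1$. For $\bx=(x,h_1,\ldots,h_s)$ and $\omega\in\{0,1\}^s$ write $\omega(\bx)=x+\omega_1h_1+\cdots+\omega_sh_s$. Then $U_s(f)$ is the expectation of
\[
\Phi(\bx)=\e\Biggl(\alpha\sum_{\omega\in\{0,1\}^s}(-1)^{s-|\omega|}\,b_L\bigl(\omega(\bx)+\xi\bigr)\Biggr)
\]
for a uniformly random $\bx\in\{0,\ldots,M-1\}^{s+1}$.

Take $n_0$ and $\zeta\neq1$ from Lemma~\ref{le:nonpoly}, fix $\rho\in\N$ with $q^\rho>n_0+s$, and set
\[
T=2\rho+2m,\qquad P=q^T,\qquad J=\floor{L/T},\qquad \bw=q^{\rho+m}(n_0,1,\ldots,1).
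\]
Expand all coordinates in base $P$, so that $\bx=\sum_{j=0}^J\bx_jP^j$. The digit vectors $\bx_j$ are independent. For $j<J$ they are uniformly distributed on $\{0,\ldots,P-1\}^{s+1}$, a set that contains the two distinct vectors $\mathbf 0$ and $\bw$. We claim that
\begin{equation}\label{eq:switch}
\Phi(\bx+P^j\bw)=\zeta\,\Phi(\bx)\qquad\text{if $j<J$ and $\bx_j=\mathbf 0$.}
\end{equation}
Indeed, in this case $\omega(\bx)+\xi$ is congruent modulo $P^{j+1}$ to a nonnegative number less than $(s+1)P^j\le q^{jT+\rho}$. Its digits therefore vanish on $[A,B)$, where $A=jT+\rho$ and $B=(j+1)T$. The digits of
\[
\omega(P^j\bw)=q^{A+m}(n_0+|\omega|)
\]
vanish outside $[A+m,A+m+\rho)=[A+m,B-m)$. By Lemma~\ref{le:insert} and \eqref{eq:basic}, adding $P^j\bw$ to $\bx$ increases $b_L(\omega(\bx)+\xi)$ by $b(n_0+|\omega|)$. This proves \eqref{eq:switch}.

Now condition on the set $\mathcal J=\{j<J:\bx_j\in\{\mathbf 0,\bw\}\}$ and on all $\bx_j$ with $j\notin\mathcal J$. The remaining digit vectors are independent fair choices between $\mathbf 0$ and $\bw$. By \eqref{eq:switch}, the conditional expectation of $\Phi$ has modulus $\theta^{|\mathcal J|}$, where $\theta=|1+\zeta|/2<1$. Each $j<J$ belongs to $\mathcal J$ independently with probability $p=2P^{-s-1}$. Hence
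\[
U_s(f)\le(1-p+p\theta)^{\floor{L/T}}\ll M^{-\gamma}
\]
for some $\gamma>0$, because $p$, $\theta$ and $T$ depend neither on $L$ nor on $\xi$. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

We now prove Theorem~\ref{th:exp}. Let $0<\sigma\le1/7$ be a constant, to be fixed at the end, and let $N$ be large. Put $R=\floor{N^\sigma}$, and let $M=q^L$ be the least power of $q$ with $M^3\ge NR^2$. Then
\begin{equation}\label{eq:sizes}
NR^2\le M^3\ll NR^2,\qquad M^2\ll N/R,\qquad k<R\le M/2 .
\end{equation}

\subsection{Removing the high digits}

By van der Corput's inequality (Lemma~\ref{le:vdc}), there is an integer $r$ with $k\le r<R$ such that
\begin{equation}\label{eq:S-S1}
|S|^2\ll\frac{N^2}R+N|S_1|,\qquad S_1=\sum_{n<N}\e\Biggl(\sum_{j<2k}\beta_j\,b\bigl((n+c_j)^2\bigr)\Biggr).
\end{equation}
Here $(c_j,\beta_j)$ runs through the $2k$ pairs $(\ell,-\alpha_\ell)$ and $(\ell+r,\alpha_\ell)$, in a fixed order with $\beta_0\notin\Z$. The $c_j$ are distinct integers in $[0,2R)$. The $\beta_j$ do not depend on $r$ or $N$, and their sum is $0$.

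Because $\sum\beta_j=0$, Lemma~\ref{le:carry} with $C=2R$ and $\lambda=3L$ shows that replacing $b$ by $b_{3L}$ changes only $O(RN^2/M^3)=O(N/R)$ terms of $S_1$. We also drop the terms with $n\ge M^2V$, where $V=\floor{N/M^2}\le M$. There are fewer than $M^2\ll N/R$ of them. Thus
\begin{equation}\label{eq:S1}
S_1=\sum_{u<M^2}\sum_{v<V}\e\Biggl(\sum_{j<2k}\beta_j\,b_{3L}\bigl((u+M^2v+c_j)^2\bigr)\Biggr)+O(N/R).
\end{equation}

\subsection{Removing the low digits}

We have
\[
(u+M^2v+c_j)^2\equiv(u+c_j)^2+2(u+c_j)vM^2\pmod{M^3}.
\]
By periodicity and \eqref{eq:split}, it follows that
\begin{equation}\label{eq:linear}
\begin{split}
b_{3L}\bigl((u+M^2v+c_j)^2\bigr)&=b_{2L}\bigl((u+c_j)^2\bigr)\\
&\quad+b_L\bigl(\floor{u^2/M^2}+2uv+2c_jv+\xi_j(u)\bigr),
\end{split}
\end{equation}
where $\xi_j(u)=(u+c_j)^2/M^2-\floor{u^2/M^2}$. Since $u<M^2$ and $c_j\le M$, we have $0\le\xi_j(u)<2c_j+2\le4R$. We may round each $\xi_j(u)$ down to a multiple of $q^{-m}$ without affecting \eqref{eq:linear}. The vector $(\xi_j(u))_{j<2k}$ then lies in the set
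\[
\Xi=\bigl(q^{-m}\Z\cap[0,4R)\bigr)^{2k},\qquad|\Xi|\ll R^{2k}.
\]

For $\xi\in\Xi$ let $G_v^\xi$ be the function \eqref{eq:G} with $t=2k-1$ and $d_j=2c_j$. The first term on the right of \eqref{eq:linear} does not depend on $v$, so it disappears when we take the absolute value of the sum over $v$ in \eqref{eq:S1}. We do not need to know which $\xi$ belongs to which $u$, and simply sum over all of $\Xi$:
\begin{equation}\label{eq:S1-lines}
|S_1|\le\sum_{\xi\in\Xi}\ \sum_{u<M^2}\abs{\sum_{v<V}G_v^\xi\bigl(\floor{u^2/M^2}+2uv\bigr)}+O(N/R).
\end{equation}

\subsection{Combining the estimates}

For each $\xi$ in \eqref{eq:S1-lines} we apply Lemma~\ref{le:lines}, and then Proposition~\ref{pr:fourier} with $D=4R$. Using \eqref{eq:sizes}, $M\ge N^{1/3}$ and $\tau(M)\le(L+1)^q\ll R$, we obtain
\[
|S_1|\ll R^{2k}M^3\bigl(\tau(M)RM^{-\delta}\bigr)^{1/2}+\frac NR\ll R^{2k+3}N^{1-\delta/6}+\frac NR .
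\]
The exponent $\delta$ does not depend on $\sigma$, so we may choose
\[
\sigma=\min\rb{\frac17,\frac{\delta}{12k+24}}.
\]
Then $R^{2k+4}\le N^{\delta/6}$ and $S_1\ll N/R$. By \eqref{eq:S-S1}, we get $S\ll N^{1-\sigma/2}$. This proves Theorem~\ref{th:exp}, and with it Theorem~\ref{th:main}. \qed

\section{Auxiliary Results}\label{sec:aux}

\subsection{Sums along lines}

The following lemma contains the count described in the introduction. It holds for arbitrary functions and every modulus.

\begin{lemma}\label{le:lines}
Let $1\le V\le M$ be integers, and let $G_v:\Z_M\to\C$, $v\in\Z_M$, be bounded by $1$. Then
\[
\sum_{u<M^2}\abs{\sum_{v<V}G_v\bigl(\floor{u^2/M^2}+2uv\bigr)}\le5M^3\Bigl(\tau(M)\,\E_v\|\widehat{G_v}\|_\infty\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $x,y\in\Z_M$ put $\Lambda(x,y)=\sum_{v<V}G_v(x+2yv)$, and let $\nu(x,y)$ be the number of $u<M^2$ with $\floor{u^2/M^2}\equiv x$ and $u\equiv y\pmod M$. The sum to be estimated is $\sum_{x,y}\nu(x,y)|\Lambda(x,y)|$. By the Cauchy--Schwarz inequality it suffices to show that
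\begin{equation}\label{eq:two}
\sum_{x,y}\nu(x,y)^2\le9M^2\qquad\text{and}\qquad
\sum_{x,y}|\Lambda(x,y)|^2\le2M^4\tau(M)\,\E_v\|\widehat{G_v}\|_\infty .
\end{equation}

The first sum counts the pairs $u,u'<M^2$ that give the same $(x,y)$. For such a pair, $u'=u+hM$ with $|h|<M$, and $(u'^2-u^2)/M^2$ is within $1$ of a multiple of $M$. In other words,
\[
2hu+h^2M\ \text{ is within $M$ of a multiple of $M^2$.}
\]
Fix $h\ne0$ and let $d=\gcd(2h,M^2)\le2M$. As $u$ runs from $0$ to $M^2-1$, the residue of $2hu$ modulo $M^2$ runs $d$ times through the multiples of $d$. So at most $d(2M/d+1)\le4M$ values of $u$ qualify. Adding the $M^2$ pairs with $h=0$, we find at most $2M\cdot4M+M^2=9M^2$ pairs.

For the second sum, Fourier inversion gives
\[
\Lambda(x,y)=\sum_{a\in\Z_M}\sum_{v<V}\widehat{G_v}(a)\e\bigl(a(x+2yv)/M\bigr).
\]
By orthogonality in $x$ and in $y$,
\[
\sum_{x,y}|\Lambda(x,y)|^2=M^2\sum_{v,v'<V}\ \sum_{\substack{a\in\Z_M\\2a(v-v')\equiv0\ (M)}}\widehat{G_v}(a)\overline{\widehat{G_{v'}}(a)} .
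\]
Each term has modulus at most $\|\widehat{G_v}\|_\infty$. For fixed $v$, the number of pairs $(v',a)$ is at most
\[
\sum_{w=1}^M\gcd(2w,M)\le2\sum_{d\mid M}d\cdot\frac Md=2M\tau(M).
\]
Summing over $v$ completes the proof of \eqref{eq:two}.
\end{proof}

\subsection{A carry lemma}

This lemma and the next are standard; compare~\cite{MR1,DMR}.

\begin{lemma}\label{le:carry}
Let $\lambda\in\N$ and let $1\le C\le N$ be integers. For all but $O(CN^2q^{-\lambda})$ of the integers $n<N$, the value of $b((n+c)^2)-b_\lambda((n+c)^2)$ is the same for all $c\in\{0,\ldots,C\}$.
\end{lemma}

\begin{proof}
The number $b(n^2)-b_\lambda(n^2)=\sum_{j\ge\lambda}F_j(n^2)$ is determined by $\psi(n)=\floor{n^2q^{m-\lambda}}$. Since $\psi$ is nondecreasing, there are at most $\psi(2N)\ll N^2q^{-\lambda}$ integers $i<2N$ with $\psi(i+1)\ne\psi(i)$. Each of them lies in $[n,n+C)$ for at most $C$ values of $n$.
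\end{proof}

\subsection{Van der Corput's inequality}

\begin{lemma}\label{le:vdc}
Let $1\le k<R\le\sqrt N$ be integers, and let $|z_n|\le1$ for all $n\in\N$. Then
\[
\abs{\sum_{n<N}z_n}^2\ll\frac{kN^2}R+N\max_{k\le r<R}\abs{\sum_{n<N}z_{n+r}\overline{z_n}}.
\]
\end{lemma}

\begin{proof}
We have $\sum_{n<N}z_n=R^{-1}\sum_{n<N}\sum_{i<R}z_{n+i}+O(R)$. The Cauchy--Schwarz inequality gives
\[
\abs{\sum_{n<N}z_n}^2\ll R^2+\frac N{R^2}\sum_{i,i'<R}\abs{\sum_{n<N}z_{n+i}\overline{z_{n+i'}}}.
\]
For the $O(kR)$ pairs with $|i-i'|<k$ we bound the inner sum by $N$. For the other pairs its modulus is $\bigl|\sum_{n<N}z_{n+r}\overline{z_n}\bigr|+O(R)$, where $r=|i-i'|$. Finally, $R^2\le NR\le N^2/R$.
\end{proof}

\end{document}
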